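# Rogers–Ramanujan Sums for the Parafermions of Lie Superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gepner's Rogers–Ramanujan type formula for parafermionic characters is extended from Lie algebras to Lie superalgebras. For every simple Lie superalgebra with non-degenerate Killing form, and every positive integer level, we write all string functions of the vacuum module as sums with positive terms. In the series $sl$ and $osp$ we also treat a family of non-vacuum modules. For five families of defect one, including $F(4)$ and $G(3)$, the vacuum sector needs just two more quasi-particles than the Lie algebra sum. The identities are proved, starting from the Kac–Wakimoto character formula as established by Gorelik and Kac.

---

A simple Lie algebra and a level determine a parafermionic conformal field theory [1], whose characters are essentially the string functions of Kac and Peterson [2]. Building on refs. [3,4], Gepner [5] conjectured a generalised Rogers–Ramanujan (GRR) sum for these characters, with one shape for all algebras and levels. Our aim is to find and prove the corresponding formula for Lie superalgebras.

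For Lie algebras much is now known. Georgiev [6] and Butorac, Kožić and Primc [7] proved GRR formulas for rectangular highest weights, settling the vacuum conjecture of Kuniba, Nakanishi and Suzuki [4]. Twisted algebras were treated in ref. [8], and arbitrary weights in type $A$, with signs, in ref. [9].

For superalgebras we know only of special cases. The graded parafermions of $osp(1|2)$ [10] have GRR sums at all levels [11]. At level one there are free field formulas [12]. For $osp(1|2n)$, the vacuum supercharacter without its weight grading is a GRR sum [13], and related Hall–Littlewood sums appear in ref. [14]. The formulas below keep the full weight grading and hold for any rank, defect and positive integer level.

Let $H$ be a simple Lie superalgebra with non-degenerate Killing form and non-zero odd part. Its even part is $A\oplus B$, where $A$ is the simple summand on whose roots the Killing form is positive. There are three series,

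$$\begin{array}{ccccc}H&A&B&t&d\\ \hline sl(M|p)&sl(M)&gl(p)&1&M\\ osp(M|p)&so(M)&sp(p)&1&M-2\\ osp(p|M)&sp(M)&so(p)&2&M+2\end{array}\qquad 1\le p<d,\tag{1}$$

where the table also defines $t$ and $d$. The remaining cases are $F(4)$ and $G(3)$, with $A=so(7)$ and $G_2$, and $B=sl(2)$. The long roots of $A$ are given square length two. The dual Coxeter number $h^\vee$ of $H$ is then positive. We denote the ranks of $A$ and $B$ by $r$ and $r'$, and study the coset $H_l/U(1)^{r+r'}$ at a positive integer level $l$.

In the three series the defining module is $V\oplus U$. Here $V$ is the vector module of $A$, with weights $\epsilon_1,\dots,\epsilon_M$ from highest to lowest, and $U$ is that of $B$, with weights $\delta_1,\dots,\delta_p$. We consider the highest weights

$$\Lambda=f\epsilon_1,\qquad\begin{cases}0\le f\le l&\text{if }t=1,\\ f=0,\ \text{ or } f=1\text{ and }p<M,&\text{if }t=2.\end{cases}\tag{2}$$

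For $F(4)$ and $G(3)$ we take $\Lambda=0$. The irreducible $H$ module $E$ with highest weight (2) is the $f$th supersymmetric power of $V\oplus U$, with traces removed in the second series [15].

Let $L$ be the irreducible affine module of level $l$ whose grade zero subspace is $E$. If $p_n$ is the multiplicity of the weight $\lambda$ at grade $n$, the string function and the parafermionic character are

$$c^\Lambda_\lambda=q^{-\lambda^2/2l}\sum_{n\ge0}p_nq^n,\qquad \chi^\Lambda_\lambda=(q)_\infty^{r+r'}c^\Lambda_\lambda .\tag{3}$$

We omit the usual overall power of $q$, which is independent of $\lambda$. We write $(q)_k=\prod_{j=1}^k(1-q^j)$ and $(z)_\infty=\prod_{j\ge0}(1-zq^j)$.

For the algebra $A$ we follow the notation of refs. [4,5]. Its simple roots are $\alpha_a$, its fundamental weights are $\Lambda_a$, and its Weyl group is $W$. Put $t_a=2/\alpha_a^2$, $l_a=t_al$ and $\alpha_a^\vee=t_a\alpha_a$, and let $\Gamma$ be the lattice spanned by the $\alpha_a^\vee$. For non-negative integers ${\bf n}=(n^{(a)}_m)$, with $1\le a\le r$ and $1\le m<l_a$, set

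$$\begin{gathered}{\cal K}({\bf n})=\frac12\sum\Big(\min(t_bm,t_ak)-\frac{mk}{l}\Big)\,\alpha_a\!\cdot\!\alpha_b\;n^{(a)}_mn^{(b)}_k,\\ \lambda({\bf n})=\sum m\,n^{(a)}_m\alpha_a,\qquad (q)_{\bf n}=\prod(q)_{n^{(a)}_m}.\end{gathered}\tag{4}$$

The odd roots require new summation variables. A *pattern* is a sequence of partitions $\boldsymbol\kappa=(\kappa^0,\dots,\kappa^p)$ with

$$\kappa^0=(1^f),\qquad \kappa^j_i\ge\kappa^{j-1}_i\ge\kappa^j_{i+1}.\tag{5}$$

It is *admissible* if $\kappa^p$ has at most $tl$ parts. Using Gaussian binomials, we attach to it

$$w=q^{-f+\sum_i\kappa^p_i(\kappa^p_i+1)/2}\prod_{j=1}^p\frac1{(q)_{\kappa^j_1-\kappa^{j-1}_1}}\prod_{i\ge1}{\kappa^{j-1}_i-\kappa^{j-1}_{i+1}\brack \kappa^j_{i+1}-\kappa^{j-1}_{i+1}},\tag{6}$$

$$\mu=f\epsilon_1+\sum_{j=1}^p\big(|\kappa^j|-|\kappa^{j-1}|\big)(\epsilon_1-\delta_j),\qquad {\cal L}({\bf n})=\sum_{m=1}^{l_1-1}\Big(\sum_{i\le tm/t_1}\kappa^p_i-\frac m{l_1}|\kappa^p|\Big)n^{(1)}_m.\tag{7}$$

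Node $1$ is the node of the vector module, and $t/t_1=1$ except for $A=sp(2)$, where it is $2$.

For $sl(M|p)$ a pattern means a pair $(\boldsymbol\kappa,\tilde{\boldsymbol\kappa})$, admissible when both members are. The data of $\tilde{\boldsymbol\kappa}$ are given by eqs. (5–7) with $f$, $\epsilon_1$, $\delta_j$ and node $1$ replaced by $0$, $-\epsilon_M$, $-\delta_j$ and node $r$. The two factors $w$ are multiplied, while the two $\mu$ and the two ${\cal L}$ are added.

Our main result consists of two formulas. *For every algebra in eq. (1), every level $l\ge1$, every $\Lambda$ in eq. (2) and every $\lambda$,*

$$c^\Lambda_\lambda=\frac1{(q)_\infty^r}\sum_{\text{admissible patterns}}w\;q^{-\mu^2/2l}\sum_{\lambda({\bf n})=\mu-\lambda\bmod l\Gamma}\frac{q^{{\cal K}({\bf n})-{\cal L}({\bf n})}}{(q)_{\bf n}}.\tag{8}$$

For the second formula let $H$ be $sl(M|1)$, $osp(M|2)$ of the second series, $osp(2|M)$, $F(4)$ or $G(3)$. Let $\gamma$ be an odd root which is a highest weight for $A$. It is isotropic, and it restricts to a fundamental weight $\Lambda_g$ of $A$. *If $l_g\ge2$, then for every $\lambda$,*

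$$\chi^0_\lambda=\sum_{\substack{k_+,k_-\ge0,\ {\bf n}\\ \lambda({\bf n})=(k_+-k_-)\gamma-\lambda\bmod l\Gamma}}\frac{q^{\binom{k_++1}2+\binom{k_-+1}2+{\cal K}({\bf n})-\sum_m[(l_g-m)k_++mk_-]\,n^{(g)}_m/l_g}}{(q)_{k_+}(q)_{k_-}(q)_{\bf n}}.\tag{9}$$

For $F(4)$ and $G(3)$ the node $g$ is short, so the condition $l_g\ge2$ always holds. The two formulas together therefore cover every $H$ at every level. All their terms have non-negative coefficients, and each power of $q$ receives finitely many of them.

If we put $p=0$ in eq. (8), only the pattern $(1^f)$ remains. Relabelling $m\to l_a-m$ then gives the formula of ref. [5] for the weight $f\Lambda_1$. For the vacuum of $sl(M|1)$ at level one there are no variables ${\bf n}$. Up to a power of $q$, the sum in eq. (8) is then $\sum q^{(k+\tilde k)/2}/(q)_k(q)_{\tilde k}$ with $k-\tilde k$ fixed. This is a charge sector of a $\beta\gamma$ system, as the free field construction [12] requires.

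We turn to the proof. We work with Laurent series in $q$ whose coefficients are rational functions of the exponentials $e^\mu$, allowing fractional exponents. The *order* of such a series is its lowest power of $q$. A bar denotes the map $e^\mu\to e^{-\mu}$. Put

$$T_\beta e^\mu=q^{-\beta\cdot\mu}e^\mu,\qquad z_\beta=q^{\beta^2/2}e^{-\beta},\qquad S_\beta=z_\beta^{\,l}\,T_\beta,\tag{10}$$

so that $S_\beta S_{\beta'}=S_{\beta+\beta'}$. On infinite products $T_\beta$ acts factor by factor. We need the products over roots

$${\cal D}=(q)_\infty^r\prod_{\alpha\in\Delta(A)}(qe^\alpha)_\infty,\qquad \Xi=\frac{\prod_{\alpha\ \rm odd}(-qe^\alpha)_\infty}{(q)_\infty^{r'}\prod_{\alpha\in\Delta(B)}(qe^\alpha)_\infty},\tag{11}$$

and the sum $\Theta(\varphi)=\sum_{\beta\in\Gamma}S_\beta(\varphi/{\cal D})$. This sum converges for every rational function $\varphi$, since $T_\beta(1/{\cal D})$ has non-negative order and $T_\beta\varphi$ has order $O(|\beta|)$.

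Our starting point is the Kac–Wakimoto formula, proved by Gorelik and Kac (ref. [16], Section 4). Let $h^\vee\ne0$, and let $L$ be an irreducible integrable module of non-critical level, with affine highest weight $\hat\Lambda$. Suppose that the simple roots contain a set $\Sigma$ of mutually orthogonal isotropic roots, orthogonal to $\hat\Lambda+\hat\rho$, whose size is the defect of $H$. Then, with $\hat R$ the affine Weyl denominator,

$$\hat R\,e^{\hat\rho}\,{\rm ch}\,L=\sum_{v\in W\ltimes\Gamma}{\rm sgn}(v)\;v\,\frac{e^{\hat\Lambda+\hat\rho}}{\prod_{\alpha\in\Sigma}(1+e^{-\alpha})}.\tag{12}$$

The same formula, without hats and summed over $W$, holds for finite dimensional modules. For $osp(1|M)$ the set $\Sigma$ is empty and the formula is due to Kac [17].

These hypotheses hold for our modules. The vacuum modules are integrable [12], and the others are subquotients of tensor products of level one Fock modules. To obtain $\Sigma$ in the three series, choose a simple system in which $\epsilon_1$ comes first and each positive $\delta_j$ is adjacent to its own $\epsilon_i$. When $f\neq0$, eqs. (1,2) allow this with all $i\ne1$. For $F(4)$ and $G(3)$ any isotropic simple root serves.

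We carry out the sum over $W$ in eq. (12) by the finite dimensional formula. Since $\hat Re^{\hat\rho}$ is translation invariant, we get

$${\rm ch}\,L=\Theta({\rm ch}\,E\cdot\Xi).\tag{13}$$

The plan is to expand ${\rm ch}\,E\cdot\Xi$ in polynomials which $\Theta$ maps either to GRR sums or to zero. This takes five steps for eq. (8), and one more for eq. (9).

We use the Hall–Littlewood functions $P_\pi$ with parameter $q$ [18], in plethystic notation, with $\Omega[X]=\prod_i(1-X_i)^{-1}$. Let $\pi'$ be the conjugate partition, $n(\pi)=\sum_i\binom{\pi'_i}2$ and $b_\pi=\prod_i(q)_{\pi_i'-\pi'_{i+1}}$. Put $Q'_\pi[X]=b_\pi P_\pi[X/(1-q)]$ and $\tilde Q_\pi=q^{-n(\pi)}Q'_\pi$, so that $\sum_\pi P_\pi[Y]Q'_\pi[Z]=\Omega[YZ]$. Warnaar's identity (ref. [19], Theorem 1.1) reads

$$\sum_{\nu,\pi}q^{n(\nu)+n(\pi)-\nu'\cdot\pi'}P_\nu[Z]P_\pi[Y]=\Omega\big[Z+Y+(q^{-1}-1)ZY\big].$$

Setting $Z=qX/(1-q)$ and taking the coefficient of $P_\pi[Y]$ gives

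$$\sum_\nu\frac{q^{\nu'\cdot\nu'-\nu'\cdot\pi'}}{b_\nu}\,\tilde Q_\nu[X]=\Omega\Big[\frac{qX}{1-q}\Big]\,\tilde Q_\pi[1+X].\tag{14}$$

It is convenient to view GRR sums as sums over paths. A *path* is a step function $N(x)$ with values in $\Gamma$, whose only discontinuities are drops by $n^{(a)}_m\alpha_a^\vee$ at the times $x=m/t_a$.

A *source* is a collection of partitions $\sigma^{(a)}$, one for each node. It is equivalent to the functions $\ell_a(m)=\sum_j\min(m,\sigma^{(a)}_j)$. Every bounded, non-decreasing, concave, integer valued function with $\ell_a(0)=0$ is of this form. We encode the source as $\sigma(x)=\sum_at_a\Lambda_a\,\#\{j:\sigma^{(a)}_j>t_ax\}$, and give a path the weight

$${\rm wt}(N)=\frac{q^{\int(N^2/2-\sigma\cdot N)\,dx}\;e^{\int(\sigma-N)\,dx}}{(q)_{\bf n}}.\tag{15}$$

Let $I_\sigma$ be the total weight of the paths on $(0,\infty)$ which end at zero, regarded as a power series in the $e^{-\alpha_a}$. For these paths the exponent of $q$ is

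$$\tfrac12\sum\min(t_bm,t_ak)\,\alpha_a\!\cdot\!\alpha_b\,n^{(a)}_mn^{(b)}_k-\sum\ell_a(m)\,n^{(a)}_m .$$

The first step is to show that, for any simple Lie algebra,

$$K_\sigma=I_\sigma\prod_{\alpha>0}(qe^{-\alpha})_\infty\ \text{ is a $W$ invariant Laurent polynomial, and }K_0=1.\tag{16}$$

For simply laced algebras, $K_0=1$ is Hua's identity [20]. The Weyl symmetry of such sums is familiar from Kirillov–Reshetikhin modules [21]. We give a short proof.

Fix a node $a$, and fix the variables at all other nodes. The coefficient of $-n^{(a)}_m$ in the exponent is

$$\ell_a(m)+\sum_{b\ne a}\sum_k\min\big(|\alpha_b^\vee\!\cdot\!\alpha_a|\,m,\ |\alpha_a^\vee\!\cdot\!\alpha_b|\,k\big)\,n^{(b)}_k .$$

It has the form $\sum_j\min(m,\pi_j)$ for a partition $\pi$. Letting $m\to\infty$ gives $|\pi|=\alpha_a^\vee\cdot\mu_0$, where $e^{\mu_0}$ is the exponential carried by the source and the other nodes. By eq. (14), the sum over node $a$ is $e^{\mu_0}\tilde Q_\pi[1+e^{-\alpha_a}]/(qe^{-\alpha_a})_\infty$. Its numerator is invariant under the reflection in $\alpha_a$, because $\tilde Q_\pi$ is symmetric and homogeneous of degree $|\pi|$.

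This reflection permutes the other positive roots, and each coset of ${\mathbb Z}\alpha_a$ receives finitely many contributions. Hence the coefficients of $K_\sigma$ are invariant under every simple reflection. Since its weights lie below $\int\sigma$, there are finitely many of them, and for $\sigma=0$ only the constant term survives. This proves eq. (16).

The second step passes from the half line to the interval $(0,l)$. Let $0<s_1\le l$. Take two sources, with $\sigma(x)=0$ for $x>s_1$ and $\tau(x)=0$ for $x>l-s_1$. Let $F_{\sigma,\tau}$ be $(q)_\infty^{-r}$ times the total weight of all paths on $(0,l)$, with $\sigma(x)-\tau(l-x)$ in place of $\sigma(x)$ in eq. (15). We claim that

$$F_{\sigma,\tau}=\Theta\big(K_\sigma\overline{K_\tau}\big).\tag{17}$$

The idea is the quasi-classical decomposition of Feigin, Feigin, Jimbo, Miwa and Mukhin [22].

Choose a rational $s$ with $0<s<s_1$, such that no drop can occur in $[s,s_1)$. Cutting each path at $s$ gives

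$$(q)^r_\infty F_{\sigma,\tau}=\sum_{\xi\in\Gamma}F_1(\xi)F_2(\xi).$$

Here $F_1(\xi)$ is the weight of the paths on $(0,s)$ with $N(s)=\xi$, including the whole factor coming from $\sigma$. Similarly $F_2(\xi)$ is the weight of the paths on $(s,l)$, including the factor from $\tau$. The quadratic forms involved are positive definite, so the orders of $F_1(\xi)$ and $F_2(\xi)$ tend to infinity with $\xi$.

For $\xi\ge\beta$ in the dominance order, let $J(\xi,\beta)$ be the sum of

$$q^{\int(N^2-\beta^2)/2}\,e^{-\int(N-\beta)}/(q)_{\bf n}$$

over the paths on $(s,\infty)$ from $\xi$ to $\beta$. Group these paths by their successive values $\xi=\xi_1>\dots>\xi_k>\beta$ and by their drop times modulo one. There are finitely many groups, and summing the geometric series in one group gives

$$\frac1{(q)_{\bf n}}\prod_{i=1}^k\frac{y_i^{\theta_i}}{1-y_i},\qquad y_i=z_{\xi_i}/z_\beta,\quad 0<\theta_i\le1.\tag{18}$$

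Each factor has non-negative order, whatever the sign of the order of $y_i$. Thus $J(\xi,\beta)$ is a rational function of non-negative order. The same holds for $J'(\beta,\xi)$, defined for $\beta\ge\xi$ by the paths on $(-\infty,s)$ from $\beta$ to $\xi$.

Let ${\cal T}(\xi,\xi')$ be the weight, without source, of the paths on $(s,s+1)$ from $\xi$ to $\xi'$. Splitting off one unit of time shows that the column $J(\cdot,\beta)$ and the row $J'(\beta,\cdot)$ are eigenvectors of ${\cal T}$, with eigenvalue $z_\beta$. The $z_\beta$ are distinct, and $J,J'$ are unitriangular for an order with finite intervals. Hence $J'J=1$, and therefore $JJ'=1$. Inserting this,

$$(q)_\infty^rF_{\sigma,\tau}=\sum_{\xi\ge\beta\ge\xi'}F_1(\xi)\,J(\xi,\beta)\,J'(\beta,\xi')\,F_2(\xi').\tag{19}$$

Below any given order there are finitely many pairs $\xi,\xi'$, and so finitely many $\beta$. We may therefore sum over $\beta$ last.

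For fixed $\beta$, substituting $N\to N+\beta$ shows that the sum over $\xi$ is $z_\beta^sT_\beta I_\sigma$, as a series in the $e^{-\alpha_a}$. We need this equality as a series in $q$, with $I_\sigma$ given by eq. (16). On the two sides only finitely many denominators $1-y$ have $y$ of non-positive order, and each occurs at most once in eq. (18). After these are cleared, the two ways of expanding coincide, so the equality carries over.

In the same way, substituting $N(x)\to\beta-N(l-x)$ shows that the sum over $\xi'$ is $z_\beta^{l-s}T_\beta\overline{I_\tau}$. Multiplying and using eq. (16) proves eq. (17).

To read off a GRR sum from eq. (17), write $\varsigma(x)=\sigma(x)-\tau(l-x)$. Let $\mu$ be a weight of $H$ such that $\mu-\int\varsigma$ is orthogonal to the roots of $A$. On $(0,l)$ we have $\int N=\lambda({\bf n})+lN(l^-)$, and

$$\tfrac12\!\int\! N^2={\cal K}({\bf n})+\tfrac1{2l}\Big(\!\int\! N\Big)^2,\qquad \int\!\varsigma\cdot N={\cal L}_\varsigma({\bf n})+\tfrac1l\,\mu\cdot\!\int\! N .$$

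The second equation defines ${\cal L}_\varsigma$, which is unchanged when a constant is added to $N$. It follows that the coefficient of $e^\lambda$ in $e^{\mu-\int\varsigma}F_{\sigma,\tau}$ is

$$\frac{q^{(\lambda^2-\mu^2)/2l}}{(q)_\infty^r}\sum_{\lambda({\bf n})=\mu-\lambda\bmod l\Gamma}\frac{q^{{\cal K}({\bf n})-{\cal L}_\varsigma({\bf n})}}{(q)_{\bf n}}.\tag{20}$$

The third step is the expansion of ${\rm ch}\,E\cdot\Xi$. First let $A$ be $so(M)$ or $sp(M)$. We attach a chain of $k$ nodes to its Dynkin diagram and apply $K_0=1$ to the resulting algebra, $so(M+2k)$ or $sp(M+2k)$. At the new nodes we write the exponentials $e^{-\alpha}$ as $X_1e^{\epsilon_1},X_2/X_1,\dots,X_k/X_{k-1}$.

The variables at the first new node are the multiplicities of the parts of a partition $\pi$. It acts on $A$ as the source $\ell_1(m)=\sum_{i\le tm/t_1}\pi'_i$, and we denote the corresponding polynomial (16) by $K_\pi$. For later use we also allow $so(3)$, where the source is $\pi$ with its parts doubled, and $so(4)$, where it is $\pi$ on both nodes.

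The other new nodes are summed by eq. (14), starting from the far end. This produces $\tilde Q_\pi[X]/\prod_{i<j}(qX_j/X_i)_\infty$. Cancelling the roots of $A$ and of the chain, we are left with

$$\sum_\pi P_\pi\Big[\frac{qX}{1-q}\Big]\,q^{n(\pi)}K_\pi=\Omega\Big[\frac{q\,(XV+X^{(2)})}{1-q}\Big].\tag{21}$$

Here $V$ stands for $\sum e^{\epsilon_i}$, and $X^{(2)}$ is $\sum_{i<j}X_iX_j$ for $so$ and $\sum_{i\le j}X_iX_j$ for $sp$.

Since $k$ is arbitrary, eq. (21) is an identity of symmetric functions in $X$. Substituting $X=(q^{-1}-1)Y$, we find $q^{n(\pi)}K_\pi=\hat K_\pi[V]$, where $\hat K_\pi$ is defined by

$$\sum_\pi P_\pi[Y]\,\hat K_\pi[Z]=\Omega[YZ]\,C[Y],\qquad C[Y]=\prod_ic(Y_i)\prod_{i<j}\frac{1-Y_iY_j}{1-Y_iY_j/q}.\tag{22}$$

Here $c(y)=1-y^2$ for $so$, and $c(y)=(1-y^2/q)^{-1}$ for $sp$. Functions of this kind were introduced by Shimozono and Zabrocki, and their relation to fermionic sums at large rank is known [23]. For a single letter $y$,

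$$C[Y+y]=c(y)\,C[Y]\,\Omega[(q^{-1}-1)yY].\tag{23}$$

For $sl(M)$ we attach chains at both ends, which gives sources $\pi$ at node $1$ and $\tilde\pi$ at node $r$. We normalise $K_{\pi,\tilde\pi}$ to have leading term $e^{|\pi|\epsilon_1-|\tilde\pi|\epsilon_M}$. This changes it only by an exponential orthogonal to the roots of $A$. The same calculation gives $q^{n(\pi)+n(\tilde\pi)}K_{\pi,\tilde\pi}=\hat K_{\pi,\tilde\pi}[V,\bar V]$, where

$$\sum_{\pi,\tilde\pi}P_\pi[Y]P_{\tilde\pi}[\tilde Y]\,\hat K_{\pi,\tilde\pi}[Z,\tilde Z]=\Omega\big[YZ+\tilde Y\tilde Z+(q^{-1}-1)Y\tilde Y\big].\tag{24}$$

In this case we set $c(y)=1$.

Now replace $Y$ by $Y+y$ in eq. (22), take the coefficient of $y^f$, and return to $X$. By eq. (23),

$$\sum_\pi P_{\pi/(f)}\Big[\frac{qX}{1-q}\Big]\,q^{n(\pi)}K_\pi=\Omega\Big[\frac{q(XV+X^{(2)})}{1-q}\Big]\cdot[y^f]\;c(y)\,\Omega[y(V+X)].\tag{25}$$

Eq. (24) gives the analogous identity, with $XV+\tilde X\bar V+X\tilde X$ in the first factor on the right and $V+\tilde X$ in the second.

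We make the alphabet odd, as in super duality [24]. That is, we specialise the $k$th power sum of $X$ to $(-1)^{k-1}\sum_je^{-k\delta_j}$, and that of $\tilde X$ to $(-1)^{k-1}\sum_je^{k\delta_j}$. The terms linear in $V$ or $\bar V$ produce the numerator of $\Xi$. The specialisation interchanges symmetric and exterior squares, so $X^{(2)}$, or $X\tilde X$, becomes the adjoint character of $B$. The last factor becomes ${\rm ch}\,E$.

On the left, Macdonald's duality turns $P_{\pi/(f)}[qX/(1-q)]$ into the skew Macdonald function $Q_{\pi'/(1^f)}$ with parameters $(q,0)$, evaluated at the letters $qe^{-\delta_j}$. By the tableau formula (ref. [18], Chapter VI, §7), this is a sum over the sequences (5) with $\kappa^p=\pi'$, and its coefficients are the products in eq. (6). We obtain

$${\rm ch}\,E\cdot\Xi=\sum_{\text{all patterns}}w\;e^{\mu-|\pi|\epsilon_1}K_\pi,\qquad\pi'=\kappa^p .\tag{26}$$

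For $sl$ the summand is $w\,e^{\mu-|\pi|\epsilon_1+|\tilde\pi|\epsilon_M}K_{\pi,\tilde\pi}$. By eq. (5), every partition that occurs has largest part at most $p+f$, and $p+f<tl+d$.

The fourth step removes the patterns which are not admissible. It is this step that makes eq. (8) valid at low levels. We claim that

$$\Theta(K_\pi)=0\qquad\text{if }\ tl<\pi_1<tl+d.\tag{27}$$

For $sl$ the condition is on the larger of $\pi_1$ and $\tilde\pi_1$, which by symmetry we take to be $\pi_1$. In this step we drop the exponential orthogonal to the roots of $A$.

Write $\pi=(k,\nu)$, with $k=\pi_1$. Jing's formula [25] states that

$$Q'_\pi[Z]=[y^k]\;\Omega[yZ]\,Q'_\nu[Z+(q-1)/y].$$

Let $C^\perp$ be the linear operator on symmetric functions of $Z$ which multiplies $\Omega[YZ]$ by $C[Y]$. It commutes with shifts of $Z$, and $\hat K_\pi=C^\perp Q'_\pi$. Applying it to Jing's formula and using eq. (23), we get $\hat K_\pi[V]=[y^k]\,\phi(y)\psi(y)$, with

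$$\phi(y)=\frac{c(y)}{\prod_i(1-ye^{\epsilon_i})},\qquad\psi(y)=\hat K_\nu\big[V+(q-1)/y+(q^{-1}-1)y\big].\tag{28}$$

For $sl$ the same argument, based on eq. (24), gives $\psi(y)=\hat K_{\nu,\tilde\pi}[V+(q-1)/y,\ \bar V+(q^{-1}-1)y]$.

The shift by $(q^{-1}-1)y$ acts on the $Q'$ through the one variable skew Hall–Littlewood functions at $y/q$. These vanish except on horizontal strips. Hence the Laurent polynomial $\psi$ has degree at most $k$.

The function $\phi$ has degree $-d$. Its poles are simple. They lie at $y_0=e^{-\epsilon}$, for the non-zero weights $\epsilon$ of $V$, and for $sp$ also at $y_0=\pm q^{1/2}$. Let $R(y_0)$ be the value of $(1-y/y_0)\phi(y)$ at $y_0$. The residue theorem gives

$$\hat K_\pi[V]=\sum_{y_0}y_0^{-k}R(y_0)\,\psi(y_0),\qquad\qquad\sum_{y_0}y_0^{\,j}R(y_0)=0\quad(0<j<d).\tag{29}$$

At $y_0=e^{-\epsilon}$, the shifts in $\psi$ replace the letters $e^{\pm\epsilon}$ by $q^{\pm1}e^{\pm\epsilon}$. Thus $\psi(y_0)=T_{-t\epsilon}\hat K_\nu[V]$. For $sl$ this holds, by homogeneity, up to a power of $q$ independent of $\epsilon$. Listing the roots of $A$ in the three cases gives

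$$R(e^{-\epsilon})^{-1}=\prod_{\alpha\in\Delta(A)}\ \prod_{0\le i<t\epsilon\cdot\alpha}(1-q^{-i}e^{-\alpha}).$$

Comparing the factors for each pair $\pm\alpha$, we find $T_{t\epsilon}\big(R(y_0)/{\cal D}\big)=\overline{R(y_0)}/{\cal D}$. With $j=k-tl$, this yields

$$S_{t\epsilon}\Big(\frac{y_0^{-k}R(y_0)\psi(y_0)}{\cal D}\Big)=q^{(tl/2-k)\,t\epsilon^2}\;\overline{y_0^{\,j}R(y_0)}\;\frac{\hat K_\nu[V]}{\cal D}.\tag{30}$$

The contribution of this pole to $\Theta(\hat K_\pi[V])$ is therefore obtained by applying $\sum_{\beta\in\Gamma-t\epsilon}S_\beta$ to the right side of eq. (30). Neither the coset $\Gamma-t\epsilon$ nor $\epsilon^2$ depends on $\epsilon$.

For $sp$ this coset is $\Gamma$, and $t\epsilon^2=1$. At the two further poles $y_0=\pm q^{1/2}$, the shifts in $\psi$ cancel, $R(y_0)$ is bar invariant, and $y_0^{-k}=q^{l-k}y_0^{\,j}$. After division by ${\cal D}$, their terms already have the form of the right side of eq. (30). In all cases, the sum over the poles now vanishes by the second identity in eq. (29). This proves eq. (27).

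The fifth step is to apply $\Theta$ to eq. (26) term by term. To justify this, multiply the letters of $X$ and $\tilde X$ by a variable $\zeta$. The coefficient of each power of $\zeta$ is then a finite sum.

In the term $\beta$ of eq. (13), each power of $q$ now has a coefficient polynomial in $\zeta$. The order of this term is at least

$$\frac{l\beta^2}2+\frac14\sum_{\alpha\ \rm even}(\alpha\cdot\beta)^2-\frac14\sum_{\alpha\ \rm odd}(\alpha\cdot\beta)^2-O(|\beta|)=\frac{(l+h^\vee)\beta^2}2-O(|\beta|).\tag{31}$$

So the whole sum has coefficients polynomial in $\zeta$. We may compute it degree by degree and then put $\zeta=1$.

The patterns which are not admissible contribute zero, by eq. (27). For an admissible pattern the source vanishes beyond $x=l$, so eq. (17) applies with $\tau=0$. Its linear term ${\cal L}_\varsigma$ is the one in eq. (7). Eqs. (13), (20) and (26) now give eq. (8). Since all terms are positive, polynomiality in $\zeta$ also shows that finitely many of them contribute to each power of $q$.

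The last step is the proof of eq. (9). Let $V$ be the $A$ module with highest weight $\Lambda_g$, and let $K_{(1^k)}$ belong to the source $(1^k)$ at node $g$. We need the identity

$$\Phi(u)\equiv\sum_{k\ge0}\frac{q^{k(k+1)/2}u^k}{(q)_k}K_{(1^k)}=\frac{\prod_{\epsilon}(-que^\epsilon)_\infty}{(qu^2)_\infty},\tag{32}$$

where $\epsilon$ runs over the weights of $V$, and the denominator is omitted for $sl$ and $sp$. For the vector modules, including those of $so(3)$ and $so(4)$, this is eq. (21) or (24) with a single odd letter.

There remain the spinor module of $so(7)$ and the seven dimensional module of $G_2$. Let $b$ be the node adjacent to $g$, and define the *degree* of a weight to be its coefficient of $\alpha_b$. In both cases $\Lambda_g$ and $\Lambda_g-\alpha_g$ have degree one, and the other weights of $V$ have degree at most zero. The weights of degree zero form the vector module of $so(4)$, respectively $so(3)$, the algebra obtained by deleting node $b$.

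Put $v=ue^{\Lambda_g}$ and $z=e^{-\alpha_g}$, and write $\check v$ for $v$ taken as an odd letter. In the path sum $\Phi(u)I_0$, we sum over $k$ by eq. (14) with $X=\check v$. We then sum over node $g$ by eq. (14) with $X=z+z\check v$. If $\eta$ is the partition at node $b$, the result is

$$\frac{(-qv)_\infty(-qzv)_\infty}{(qz)_\infty}\;\tilde Q_{t_g\eta}[1+z+z\check v],\tag{33}$$

where $t_g\eta$ is $\eta$ with its parts multiplied by $t_g$.

By Macdonald's duality, adding an odd letter to the argument of $Q'$ removes vertical strips, and removing the whole first column has coefficient one. Thus the last factor in eq. (33) contains $v$ to a power at most $\eta'_1$. Node $b$ contributes the exponential $e^{-|\eta|\alpha_b}$, and $\eta_1'\le|\eta|$. It follows that

$$\Psi(u)=\Phi(u)\Big/\prod_\epsilon(-que^\epsilon)_\infty$$

contains no weight of positive degree.

On the other hand, the coefficients of $\Psi$ are $W$ invariant Laurent polynomials, by eq. (16). A non-zero $W$ orbit spans the weight space and sums to zero, so it contains a weight of positive degree. Hence $\Psi$ contains only the zero weight, and equals its own part of degree zero.

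That part comes from $\eta=(1^j)$ and the top power of $v$. Apart from the products in eq. (33), the nodes $b$ and $g$ then contribute

$$\frac{q^{j(j+1)/2}}{(q)_j}\,\big(ue^{\Lambda_g-\alpha_g-\alpha_b}\big)^j\,\tilde Q_{((t_g-1)^j)}[1+z].$$

For $so(7)$ the remaining node $a$ supplies the factor $\tilde Q_{(1^j)}[1+e^{-\alpha_a}]/(qe^{-\alpha_a})_\infty$. The denominators $(qz)_\infty$ and $(qe^{-\alpha_a})_\infty$ cancel against the degree zero part of $1/I_0$. The sum over $j$ is therefore the left side of eq. (32) for $so(4)$, respectively $so(3)$. Dividing by the factors with $\epsilon$ of degree zero gives $\Psi=1/(qu^2)_\infty$, which proves eq. (32).

Now put $u=e^{\gamma-\Lambda_g}$. In all five families $r'=1$, and eq. (32) says that $\Xi=\Phi\overline\Phi/(q)_\infty$. We expand the two factors with indices $k_+$ and $k_-$. We may apply $\Theta$ term by term, by eq. (31), after weighting the terms with $\zeta^{k_++k_-}$.

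Both sources vanish beyond $x=1/t_g$, so eq. (17) applies when $l_g\ge2$. In eq. (20) we have $\mu=(k_+-k_-)\gamma$, so that $\mu^2=0$, and

$${\cal L}_\varsigma({\bf n})=\sum_m\Big(k_+-\frac m{l_g}(k_+-k_-)\Big)n^{(g)}_m .$$

This gives eq. (9) and completes the proof.

As a first example, take $sl(2|1)$ at level two. There is one variable $n$, with ${\cal K}=n^2/2$. Eq. (9) shows that the characters in the vacuum sector are the sums

$$\sum_{\substack{k_+-k_-=k\\ n=e\bmod2}}\frac{q^{\binom{k_++1}2+\binom{k_-+1}2+n(n-k_+-k_-)/2}}{(q)_{k_+}(q)_{k_-}(q)_n},\qquad k\in{\mathbb Z},\quad e=0,1.\tag{34}$$

Eq. (8) applies here as well. For $\lambda=0$, comparing the two formulas gives the identity

$$\sum_{n\ \rm even}\ \sum_k\frac{q^{k^2+k+n^2/2-kn}}{(q)_k^2\,(q)_n}=(q)_\infty\sum_{n=k\bmod2}\frac{q^{k+(n-k)^2/2}}{(q)_k^2\,(q)_n}.\tag{35}$$

The sum on the right begins with $1+q+5q^2+12q^3$, and both sides begin with $1+3q^2+6q^3$.

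For $F(4)$ at level one, only the short node of $so(7)$ carries a variable. Again $l_g=2$ and ${\cal K}=n^2/2$, so eq. (9) gives the same sums (34). Thus $F(4)_1/U(1)^4$ and $sl(2|1)_2/U(1)^2$ have the same vacuum sector characters. This agrees with their common central charge $-2$.

For $G(3)$ at level one, $l_g=3$ and there are two variables. Eq. (9) becomes

$$\chi^0_0=\sum_k\sum_{n_1=n_2\bmod3}\frac{q^{k^2+k+\frac23(n_1^2+n_1n_2+n_2^2)-k(n_1+n_2)}}{(q)_k^2\,(q)_{n_1}(q)_{n_2}}=1+3q^2+8q^3+O(q^4).\tag{36}$$

The terms with $k=0$ form the vacuum parafermionic character of $G_2$ at level one.

We have extended the GRR formula to every simple Lie superalgebra with non-degenerate Killing form, at every positive integer level. The quadratic form of the even subalgebra $A$ is unchanged. The odd roots enter through linear terms, which are themselves summed over with positive weights.

Two extensions remain open. One is to highest weights beyond eq. (2), such as the analogues of Gepner's $f\Lambda_g$ at the inner nodes of $sl(M|p)$. The other is to the superalgebras with vanishing Killing form. In the three series, the passage from eq. (13) to eq. (8) used only $f\le tl$ and $p+f<tl+d$. Eq. (8) therefore holds throughout that larger range whenever eq. (13) does.
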